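\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}

\title{\textbf{The Limits of Two-Sided Platform Experiments:\\ Can Any Design Beat Short-Side Randomization?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform testing a feature in a two-sided marketplace can choose among many experiment designs, but existing theory mostly compares a few of them, each with a particular estimator. We ask how accurately the global average treatment effect can be estimated by the best possible experiment. We work in the first-come, first-served booking model of Johari and Murthy. The platform may assign treatment adaptively to every customer--listing pair and may use any estimator.

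Consider logit markets in which customers are a fraction $s\le1/2$ of the $n$ participants and treatment changes the choice parameters by at most $\delta$. We show that the minimax root mean squared error is of order $\sqrt{s/n}+\delta s^2$, and that short-side randomization with the difference-in-means estimator attains it. When listings are scarce, the same design is optimal up to the constant in an exponent. In particular, in balanced markets no two-sided, clustered, switchback or adaptive treatment assignment gives a uniformly consistent estimator. We then show that this barrier falls if the platform can also randomize which listings each customer sees. We construct such a design whose error in balanced markets decays polynomially in $n$, without a parametric choice model.
\end{abstract}

\section{Introduction}

A marketplace experiment is meant to predict the effect of launching a feature to everyone. This quantity is the \emph{global average treatment effect} (GATE). Because treated and control participants draw on the same inventory, a comparison of the two groups is generally biased for it.

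The size of the bias depends on market balance. Johari and Murthy \cite{JM} show that as one side becomes much smaller than the other, randomizing the smaller (\emph{short}) side removes the leading bias at no cost in the order of the variance. Two questions remain. Could a more elaborate experiment do better still? And what can be done when the two sides are of comparable size? Two-sided randomization and corrected estimators have been proposed for this second regime \cite{JLLW,CS}. They reduce the bias but do not remove it, and it has not been clear whether the fault lies with the methods or with the problem.

Our first result shows that it lies with the problem. We consider every design that decides, for each customer--listing pair and in light of all earlier bookings, whether the pair is treated. We determine the minimax error over these designs and all estimators in the logit markets of \cite{JM}. When customers are scarce, short-side randomization is optimal up to a constant factor, at every level of imbalance and every effect size above the noise level. When listings are scarce, the minimax error is exponentially small in the imbalance, as is the error of short-side randomization. In a balanced market, the minimax error has the same order as the GATE itself, however large the market is.

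The reason is that the GATE depends on how demand responds to available inventory. Treatment assignment changes inventory only gradually, and for all customers at once. A slow drift in the mix of arriving customers can then conceal the response, even if all listings are identical.

Our second result supplies the missing variation. Suppose the platform can hide some listings from some customers. Splitting the market into isolated halves is not enough, since that measures the effect in a thinner market. We instead give participants random labels and let visibility depend on the labels through a specially constructed kernel. Booking rates at a \emph{complex} value of the label then reproduce a continuum of isolated submarkets, from which we extrapolate to the full market. The resulting estimator has error $O(n^{-\alpha})$ for some $\alpha>0$. It needs neither logit choice nor stationary demand. Our exponent $\alpha$ is very small, so this result establishes what is possible and is not yet a practical method.

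\paragraph{Organization of the paper.} Section~\ref{sec:model} defines the market and the two classes of designs. Section~\ref{sec:minimax} gives the minimax rate, and Section~\ref{sec:vis} gives the design that randomizes visibility. Appendices~\ref{app:minimax} and~\ref{app:vis} contain the proofs.

\subsection{Related Literature}

The closest work is \cite{JM}, whose model we adopt and whose stability and variance bounds we use. The role of market balance was identified in \cite{JLLW} and studied further in \cite{LZJW}. Chawla and Syrgkanis \cite{CS} propose an improved estimator for two-sided randomization and point out that the optimal estimator is unknown. These papers evaluate particular procedures in fixed-horizon or steady-state models. To our knowledge, none gives a lower bound over all designs and estimators.

Other work corrects the bias using additional structure, such as the platform's matching program \cite{BDL} or Markovian dynamics \cite{FLPZ,JPX}. The estimator of \cite{FLPZ} has bias of second order in the size of the intervention. Our result shows that within one selling cycle with drifting demand, an error of first order is unavoidable once variance is counted.

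Impossibility results are known under arbitrary interference \cite{BA}. There is also a minimax theory for outcome classes defined by a network \cite{KHS}, and for static estimators under bounded interference \cite{DL}. In those settings the adversary has wide freedom to choose the outcome functions, whereas ours must be generated by logit customers. For an inventory model, \cite{JLMW} bounds from below the variance of \emph{unbiased} estimators. Our lower bound uses the method of two fuzzy hypotheses \cite{Tsy}, and its economic idea is the classical confounding of demand slopes with demand shifts \cite{Wor}.

Isolated submarkets are used in budget-split designs \cite{LMK}, and \cite{SYLZ} studies the distortion caused by thinning. Our construction borrows four ideas: polynomial extrapolation of treatment effects \cite{CEY}, the locality of greedy matching \cite{NO}, Barvinok's interpolation method \cite{Bar}, and the shrinking scale of norms in abstract Cauchy--Kovalevskaya theorems \cite{Nir}. We believe the visibility kernel is new.

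\section{Model and Experiment Design}\label{sec:model}

\subsection{Market and customer preferences}

\paragraph{Customers and listings.} Customers $1,\dots,M$ arrive in that order, and each of $N$ listings can be booked once. Write
\[
n=M+N,\qquad m=\min\{M,N\},\qquad s=m/n,\qquad \lambda=M/N.
\]
The pair $(i,j)$ has an exposure $w_{ij}\in\{0,1\}$, with $1$ denoting treatment. Its utility under exposure $w$ is $g_{ij,w}(\xi_i,\zeta_j)$, where the customer primitives $\xi_i$ and listing primitives $\zeta_j$ are mutually independent. A listing with positive utility is \emph{acceptable}. Each customer books the best available acceptable listing, if there is one, with a fixed rule for ties.

Let $L_i^w$ be customer $i$'s ranked list of acceptable listings under exposure $w$. Given the $\sigma$-field $\cF$ of listing primitives, the lists of different customers are independent. As in \cite{JM}, they need not be identically distributed.

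\paragraph{Logit markets.} Customer $i$ considers listing $j$ independently with probability $p_{ij}^{w_{ij}}$. From the set $\mathcal H$ of considered available listings, the customer books $j$ with probability
\[
\frac{v_{ij}^{w_{ij}}}{\eta_iN+\sum_{k\in\mathcal H}v_{ik}^{w_{ik}}}.
\]
Equivalently, there are independent standard exponentials $E_{i0},E_{i1},\dots,E_{iN}$. A considered listing is acceptable if $E_{ij}/v_{ij}^w<E_{i0}/(\eta_iN)$, and smaller values of $E_{ij}/v_{ij}^w$ are preferred. The parameters may depend on unobserved participant types, which are part of the primitives and independent of these shocks.

Fix $0<\underline p\le1$, $0<\underline v<\overline v$ and $0<\underline\eta\le\overline\eta$. Let $\cM(\delta)$ be the class of logit markets of size $(M,N)$ in which
\[
p_{ij}^w\ge\underline p,\quad v_{ij}^w\in[\underline v,\overline v],\quad \eta_i\in[\underline\eta,\overline\eta],\quad |p^1_{ij}-p^0_{ij}|\le\delta,\quad |v^1_{ij}-v^0_{ij}|\le\delta .
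\]
The first three conditions are those of \cite{JM}, and $\delta$ is the size of the intervention.

\subsection{Estimand and experiment designs}

Let $K(w)$ be the number of bookings when every pair has exposure $w$. The GATE is
\[
\tau=\bigl(\E K(1)-\E K(0)\bigr)/n.
\]

\paragraph{Exposure designs.} Before customer $i$ arrives, the platform chooses $(w_{ij})_{j\le N}$ as an arbitrary randomized function of everything it has observed. It then observes which listing, if any, the customer books. An estimator is any function of the complete record. This class includes one-sided, two-sided, clustered, switchback and adaptive experiments. Define
\[
R^*(\delta)=\inf_{\text{exposure design},\ \widehat\tau}\ \sup_{\cM(\delta)}\ \bigl(\E(\widehat\tau-\tau)^2\bigr)^{1/2}.
\]

\paragraph{Short-side randomization.} Each short-side participant is treated independently with probability $1/2$, and every pair inherits the assignment of its short-side member. The estimator $\widehat\Delta_S$ is $s$ times the difference between the booking rates of the two groups, or zero if a group is empty. Let $R_S(\delta)$ be its largest root mean squared error over $\cM(\delta)$.

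\paragraph{Visibility designs.} The platform may, in addition, hide any listing from any customer. That customer then treats the listing as unavailable.

\section{The Minimax Rate}\label{sec:minimax}

\subsection{Optimality of short-side randomization}

\begin{theorem}[Minimax error of exposure designs]\label{thm:main}
There are $c,C,m_0>0$, depending only on the logit parameter bounds, such that the following hold for $m\ge m_0$ and $m^{-1/2}\le\delta\le\overline v-\underline v$.
\begin{enumerate}
\item If customers are scarce ($M\le N$), then
\[
c\bigl(\sqrt{s/n}+\delta s^2\bigr)\le R^*(\delta)\le R_S(\delta)\le C\bigl(\sqrt{s/n}+\delta s^2\bigr).
\]
\item If listings are scarce ($N<M$), then
\[
c\,\delta s\,e^{-C\lambda}\le R^*(\delta)\le R_S(\delta)\le 3s\,e^{-c\lambda}.
\]
\end{enumerate}
\end{theorem}

The first part shows that the $O(s^2)$ bias bound of \cite{JM} reflects a limit on every exposure design. Any method that removes this bias uniformly must pay a comparable amount in standard deviation. The second part determines the rate for fixed $\delta$ up to the constant in the exponent.

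\subsection{Balanced markets}

\begin{corollary}[No consistent experiment in balanced markets]\label{cor:balanced}
Fix $\Lambda\ge1$. There is $c>0$ such that the following holds whenever $1/\Lambda\le\lambda\le\Lambda$, $0<\delta\le\overline v-\underline v$, and $n$ is large enough. For some threshold $t$, every test of
\[
\tau\le t-c\delta\qquad\text{against}\qquad\tau\ge t+c\delta,
\]
based on any exposure design, errs with probability at least $0.45$ in some market of $\cM(\delta)$. In particular, $R^*(\delta)\ge c\delta/2$.
\end{corollary}

Every market in $\cM(\delta)$ has $|\tau|=O(\delta)$. Thus, in the worst case, an experiment improves on the estimate $\widehat\tau=0$ by at most a constant factor. If $t$ is the cost of a launch, the launch decision can be little better than a coin flip. The hard markets have identical listings, and treatment never makes a listing less attractive.

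To see the mechanism, suppose treatment makes early customers book more. The GATE is this gain less the later bookings that it displaces. Displacement depends on the slope of the booking probability with respect to inventory. A mix of eager and reluctant customers can have the same booking probability as a uniform population but a different slope. The platform can learn the slope only by comparing customers who arrive at different inventory levels, and hence at different times. Inventory changes by at most one unit per arrival. If the customer mix follows a slow random walk, a change of slope amounts to a small drift in that walk, and the drift cannot be detected.

\section{Randomizing Visibility}\label{sec:vis}

We now show that control over visibility restores consistency in balanced markets. We replace logit choice with one condition.

\begin{assumption}[Dispersed preferences]\label{ass:disp}
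There is $D\ge1$ such that, for every customer $i$, exposure $w$, and set $B$ of listings,
\[
\Pr(B\subseteq L_i^w\mid\cF)\le|B|!\,(D/N)^{|B|}\quad\text{almost surely}.
\]
\end{assumption}

The assumption says that no small set of listings is too likely to be jointly acceptable. It places no restriction on rankings, on the effect of treatment, or on how demand changes over time.

\subsection{Design and estimator}

Let $\Omega=[0,\pi]^2$ with the uniform probability measure, and write $\omega=(y,z)$. For a cosine polynomial $g=\sum_{k,l\ge0}g_{kl}\cos(ky)\cos(lz)$, put
\[
g^\star(y)=g(y,\sqrt{-1})=\sum_{k,l}g_{kl}\cos(ky)\cosh l .
\]

\begin{lemma}[Visibility kernel]\label{lem:kernel}
There is an explicit symmetric function $V:\Omega^2\to[0,1]$ whose integral operator $\cV$ maps cosine polynomials to cosine polynomials and satisfies
\begin{equation}\label{eq:star}
(\cV g)^\star(y)=q(y)\,g^\star(y),\qquad q(y)=\frac{\cos^2y}{50}.
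\end{equation}
\end{lemma}

Fix a small $\varepsilon>0$. Independently assign each participant to arm $1$ with probability $\varepsilon$, to arm $0$ with probability $\varepsilon$, and otherwise to neither. Participants in neither arm trade among themselves under control, and all pairs across groups are hidden. Give each participant an independent uniform label in $\Omega$. Within arm $w$, a pair with labels $\omega,\omega'$ is visible independently with probability $V(\omega,\omega')$ and has exposure $w$. With $Y_i$ the booking indicator of customer $i$, the estimator is
\begin{equation}\label{eq:est}
\widehat\tau=\frac1{\varepsilon n}\sum_{i=1}^M\Phi(\omega_i)\,Y_i\,\bigl(\mathbf 1\{i\text{ in arm }1\}-\mathbf 1\{i\text{ in arm }0\}\bigr).
\end{equation}
The weight $\Phi$ is defined in Appendix~\ref{app:extrap} and depends only on $n,\varepsilon,D$ and the bound $\Lambda$ below.

\begin{theorem}[Polynomial rate in balanced markets]\label{thm:vis}
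Fix $D,\Lambda\ge1$. For every sufficiently small $\varepsilon>0$ there are $\alpha,C>0$ such that
\[
\bigl(\E(\widehat\tau-\tau)^2\bigr)^{1/2}\le Cn^{-\alpha}
\]
in every market that satisfies Assumption~\ref{ass:disp} and $1/\Lambda\le\lambda\le\Lambda$.
\end{theorem}

To interpret \eqref{eq:star}, imagine a participant with label $(y,\sqrt{-1})$. This participant behaves as if it saw a fraction $q(y)$ of its arm, consisting entirely of participants with the same label. It therefore lives in an isolated submarket whose size varies with $y$. No participant has this label. However, the booking probability is analytic in the label, so its value there can be estimated from real labels. A second extrapolation, in the size of the submarket, reaches the full market.

\subsection{An example with logit choice}

In a logit market, given the types and $E_{i0}$, listings are acceptable independently, each with probability at most $E_{i0}\overline v/(\underline\eta N)$. Since $\E E_{i0}^b=b!$, Assumption~\ref{ass:disp} holds with $D=\max\{1,\overline v/\underline\eta\}$. Combining Corollary~\ref{cor:balanced}, Theorem~\ref{thm:vis} and Lemma~\ref{lem:param} gives the following separation.

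\begin{corollary}[The value of visibility]
Fix $\delta\in(0,\overline v-\underline v]$ and let $n\to\infty$ with $1/\Lambda\le\lambda\le\Lambda$. The minimax error over $\cM(\delta)$ is $\Theta(1)$ for exposure designs. For visibility designs it lies between $cn^{-1/2}$ and $Cn^{-\alpha}$.
\end{corollary}

\section{Conclusion}

Among experiments that only assign treatment, short-side randomization has the best possible worst-case rate, in the sense of Theorem~\ref{thm:main}. Improving on it requires either further assumptions or a further source of variation, and randomized visibility is one such source. Our lower bound uses a single selling cycle and a customer mix that changes over time. We do not claim it for identically distributed customers or for long horizons with replenishment. The minimax rates in those settings, and the best exponent for visibility designs, remain open.

\begin{thebibliography}{99}\small
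\bibitem{Bar} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.
\bibitem{BA} G. Basse and E. Airoldi. Limitations of design-based causal inference and A/B testing under arbitrary and network interference. arXiv:1705.05752.
\bibitem{BDL} I. Bright, A. Delarue, and I. Lobel. Reducing marketplace interference bias via shadow prices. arXiv:2205.02274.
\bibitem{CS} S. Chawla and V. Syrgkanis. The double diagonal estimator: Reducing bias in two-sided marketplace experiments. arXiv:2610.41294.
\bibitem{CEY} M. Cortez, M. Eichhorn, and C. L. Yu. Staggered rollout designs enable causal inference under interference without network knowledge. arXiv:2205.14552.
\bibitem{DL} A. Delarue and I. Lobel. Minimax-optimal static estimators under interference. arXiv:2611.02048.
\bibitem{FLPZ} V. Farias, A. Li, T. Peng, and A. Zheng. Markovian interference in experiments. arXiv:2206.02371.
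\bibitem{JLLW} R. Johari, H. Li, I. Liskovich, and G. Weintraub. Experimental design in two-sided platforms: An analysis of bias. \emph{Management Science}, 2022.
\bibitem{JLMW} R. Johari, H. Li, A. Murthy, and G. Weintraub. When does interference matter? Decision-making in platform experiments. arXiv:2410.06580.
\bibitem{JM} R. Johari and A. Murthy. One-sided randomization in two-sided platform experiments: Which side should be randomized? arXiv:2611.16406.
\bibitem{JPX} R. Johari, T. Peng, and W. Xing. Estimation of treatment effects under nonstationarity via the truncated policy gradient estimator. arXiv:2506.05308.
\bibitem{KHS} V. Kandiros, C. Harshaw, and F. S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909.
\bibitem{LZJW} H. Li, G. Zhao, R. Johari, and G. Weintraub. Interference, bias, and variance in two-sided marketplace experimentation: Guidance for platforms. arXiv:2104.12222.
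\bibitem{LMK} M. Liu, J. Mao, and K. Kang. Trustworthy online marketplace experimentation with budget-split design. arXiv:2012.08724.
\bibitem{NO} H. Nguyen and K. Onak. Constant-time approximation algorithms via local improvements. \emph{FOCS}, 2008.
\bibitem{Nir} L. Nirenberg. An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{Journal of Differential Geometry}, 1972.
\bibitem{SYLZ} Y. Shen, Y. Yan, W. Li, and C. Zhu. The price of isolation: Estimating the ecosystem cost of symmetric two-sided A/B testing. arXiv:2608.04432.
\bibitem{Tsy} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Wor} E. J. Working. What do statistical ``demand curves'' show? \emph{Quarterly Journal of Economics}, 1927.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:minimax}}\label{app:minimax}

Constants $c,C$ depend only on the logit parameter bounds and may change from line to line. We use two results from \cite{JM}.
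\begin{itemize}
\item[(F1)] Changing the primitives of one participant changes the matched status of at most two customers and at most two listings \cite[Lemma B.1]{JM}.
\item[(F2)] Under short-side randomization, let $H$ be twice the difference between the numbers of matched treated and matched control participants. Then $\Var(n\widehat\Delta_S)\le Cm$ and $\E(n\widehat\Delta_S-H)^2\le Cm$ \cite[Proposition 4.1 and Lemma B.2]{JM}.
\end{itemize}

\subsection{Upper bounds}

\paragraph{Customers scarce.} Under customer randomization and the two global regimes, each customer uses only one list. We may therefore couple $L_i^0$ and $L_i^1$ as we please.

Condition on the types and on $T_i=E_{i0}/(\eta_iN)$. Under exposure $w$, listing $j$ has a clock that never rings with probability $1-p^w_{ij}$ and is otherwise exponential with rate $v^w_{ij}$. The list consists of the clocks that ring before $T_i$, in order. Use a common uniform variable for consideration, and write the faster clock as the minimum of the slower one and an independent clock of rate at most $\delta$. The two clocks for $j$ then disagree before $T_i$ with probability at most $\delta(1+\overline v)T_i$. Summing over $j$ gives $\Pr(L_i^0\ne L_i^1)\le C\delta$.

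Let $A_i^S,A_i^0,A_i^1$ be the sets available to customer $i$ in the experiment and the two global regimes. Changing one earlier list at a time, (F1) gives $\E|A_i^S\triangle A_i^w|\le C\delta M$. The same argument gives $|\tau|\le C\delta$, for any $M$ and $N$.

Put $Q_i^w(A)=\Pr(L_i^w\cap A\ne\varnothing\mid\cF)$. Since $\Pr(j\in L_i^w\mid\cF)\le C/N$, we have $|Q_i^w(A)-Q_i^w(A')|\le C|A\triangle A'|/N$. Given $\cF$, a customer's assignment and lists are independent of the set available to that customer. Hence
\[
|\E H-n\tau|=\Bigl|\sum_i\E\bigl[Q_i^1(A_i^S)-Q_i^1(A_i^1)-Q_i^0(A_i^S)+Q_i^0(A_i^0)\bigr]\Bigr|\le C\delta M^2/N .
\]
By (F2), $nR_S(\delta)\le C(\sqrt m+\delta m^2/N)$. This is the stated bound, because $n/2\le N\le n$.

\paragraph{Listings scarce.} Whatever the history and exposures, the next customer books a given available listing with probability at least $a/N$, where $a=\underline p\,\underline v/(\overline\eta+\overline v)$. Given the assignments, each listing thus stays unbooked with probability at most $e^{-a\lambda}$. It follows that $|\tau|\le se^{-a\lambda}$. If $U_0,U_1\in[0,1]$ are the unbooked fractions of the two groups, then $\widehat\Delta_S^2\le s^2(U_0+U_1)$. So $\E\widehat\Delta_S^2\le2s^2e^{-a\lambda}$ and $R_S(\delta)\le3se^{-a\lambda/2}$.

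\subsection{Markets with identical listings}

In the remaining markets, $p_{ij}^w=1$ and $\eta_i=\underline\eta$. Under a given exposure, a customer \emph{of weight $a$} has $v_{ij}=\underline\eta a$ for all $j$. When a fraction $x$ of listings is available, this customer books with probability
\[
\phi_a(x)=\frac{ax}{1+ax}
\]
and picks a listing uniformly. Let $a_1=\underline v/\underline\eta$, $a_3=\overline v/\underline\eta$ and $a_2=(a_1+a_3)/2$. Assume $N\ge2a_3$.

Under global regime $w$, the number $X_t^w$ of available listings falls by one at arrival $t$ with probability $r_t^w(X_{t-1}^w/N)$. Here $r_t^w$ is a mixture of functions $\phi_a$, so $0\le(r_t^w)'\le a_3$. We will always have $r_t^1\ge r_t^0$. Drive both chains with the same uniform variables. Then $\Gamma_t=X_t^0-X_t^1$ is nonnegative, $n\tau=\E\Gamma_M$, and
\begin{equation}\label{eq:gap}
\E[\Gamma_t\mid\text{past}]=\Gamma_{t-1}\Bigl(1-\frac{(r_t^0)'(\tilde x)}N\Bigr)+(r_t^1-r_t^0)\Bigl(\frac{X_{t-1}^1}N\Bigr)
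\end{equation}
for some $\tilde x$ between $X^1_{t-1}/N$ and $X^0_{t-1}/N$.

\begin{lemma}[Sampling error]\label{lem:param}
Under the conditions of Theorem~\ref{thm:main}, every visibility design and estimator has worst-case root mean squared error at least $ce^{-C\lambda}\sqrt M/n$ over $\cM(\delta)$.
\end{lemma}

\begin{proof}
Compare two markets with $v_{ij}^0=\underline v$. In the first, $v_{ij}^1=\underline v$, so $\tau=0$. In the second, $v_{ij}^1=\underline v+d$, where $d=c'M^{-1/2}$ and $c'$ is small. There $r_t^1(x)-r_t^0(x)\ge cdx$, and $\E X_t^1/N\ge(1-a_3/N)^M\ge e^{-2a_3\lambda}$. By \eqref{eq:gap}, $n\tau\ge cdMe^{-4a_3\lambda}$.

For any exposures and any visible available set, the two markets' choice probabilities differ by factors of at most $1+d/\underline v$. The Kullback--Leibler divergence of the whole record is therefore at most $M(d/\underline v)^2$, which is at most $1/2$ for small $c'$. Le Cam's two-point bound completes the proof.
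\end{proof}

\subsection{Indistinguishable markets}

\begin{proposition}[Interference error]\label{prop:hard}
Let $c_0=1/(16a_1)$. Suppose $m$ is large enough, $\lambda\le c_0\log N$, and $0<\delta\le\overline v-\underline v$. There is a threshold $t^*$ such that, with
\[
\Delta=c\,\delta e^{-C\lambda}\frac{m^2}{nN},
\]
every test of $\tau\le t^*-\Delta$ against $\tau\ge t^*+\Delta$ from an exposure design errs with probability at least $0.45$ in some market of $\cM(\delta)$.
\end{proposition}

\begin{proof}
Set
\[
\underline x=e^{-2a_1\lambda},\qquad\sigma=c_1\underline x,\qquad T=\lfloor\min\{M/2,\,c_2\sigma N\}\rfloor .
\]
We choose $c_1\le1/9$ small, then $c_2\le1/4$ small, then $c_3$ small. Since $\underline x\ge N^{-1/8}$, for large $m$ we have
\begin{equation}\label{eq:size}
M/N^2\le c_3\underline x^4,\qquad T\ge c\,\underline x\,m .
\end{equation}

\paragraph{Step 1: Constructing the markets.} Customers arrive in three phases.

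\emph{Phase 0} has $M-2T$ customers of weight $a_1$, unaffected by treatment. Let $X_*$ be the inventory at its end, and $x_0=\E X_*/N$. The law of $X_*$ does not depend on the design, and $x_0\ge(1-a_1/N)^M\ge\underline x$. Changing one driving uniform changes $X_*$ by at most one, so $\Var X_*\le M$ by the Efron--Stein inequality.

\emph{Phase 1} has $T$ customers with $v_{ij}^0=\underline v$ and $v_{ij}^1=\underline v+\delta$.

\emph{Phase 2} has $T$ customers who are unaffected by treatment. Define
\[
h=\phi_{a_2}-\phi_{a_1},\qquad
g(x)=\frac{1+a_1x}{1+a_3x},\qquad
\psi(x)=g(x_0)-g(x),
\]
and note that $\phi_{a_3}-\phi_{a_2}=gh$. Fix $\theta\in\{-1/9,1/9\}$ and $b\in[-\sigma,\sigma]^T$. The $t$th customer of this phase independently has weight $a_1$, $a_2$ or $a_3$, with probabilities
\[
\tfrac13-b_t-\theta g(x_0),\qquad\tfrac13+b_t+\theta\bigl(1+g(x_0)\bigr),\qquad\tfrac13-\theta .
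\]
These are valid because $0<g\le1$. With $\bar\phi=(\phi_{a_1}+\phi_{a_2}+\phi_{a_3})/3$, the customer books with probability
\begin{equation}\label{eq:resp}
r_t(x)=\bar\phi(x)+h(x)\bigl(b_t+\theta\psi(x)\bigr).
\end{equation}
This defines a market in $\cM(\delta)$ for each $(\theta,b)$.

\paragraph{Step 2: Separating the treatment effects.} On $[0,1]$ we have $h(x)\ge cx$ and $c\le\psi'\le C$, and $\psi(x_0)=0$. Put $\rho=\bar\phi'(x_0)$ and $\kappa=h(x_0)\psi'(x_0)\ge c\,\underline x$. If $|x-x_0|\le\sigma$ and $c_1$ is small, then
\begin{equation}\label{eq:slope}
|r_t'(x)-\rho-\theta\kappa|\le C\sigma\le\kappa/18 .
\end{equation}

Let $\mathcal G=\{|X_*/N-x_0|\le\sigma/2\}$. Since $2T/N\le\sigma/2$, on $\mathcal G$ the available fraction stays within $\sigma$ of $x_0$ during phases 1 and 2. In particular it stays above $\underline x/2$. Chebyshev's inequality and \eqref{eq:size} give
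\[
\Pr(\mathcal G^c)\le4M/(\sigma N)^2\le4c_3\underline x^2/c_1^2 .
\]

Let $G$ be the conditional mean, given $X_*$, of the gap $\Gamma$ at the end of phase 1. It does not depend on $(\theta,b)$. By \eqref{eq:gap} and $T\le N$, we have $G\le C\delta T$ always and $G\ge c\delta\underline xT$ on $\mathcal G$.

In phase 2 the last term of \eqref{eq:gap} vanishes. By \eqref{eq:slope}, for every $b\in[-\sigma,\sigma]^T$,
\begin{align*}
\theta=\tfrac19:\quad&n\tau\le\E[G\mathbf 1_{\mathcal G}]\Bigl(1-\frac{\rho+\kappa/18}N\Bigr)^T+\E[G\mathbf 1_{\mathcal G^c}],\\
\theta=-\tfrac19:\quad&n\tau\ge\E[G\mathbf 1_{\mathcal G}]\Bigl(1-\frac{\rho-\kappa/18}N\Bigr)^T+\E[G\mathbf 1_{\mathcal G^c}]\Bigl(1-\frac{a_3T}N\Bigr).
\end{align*}
The two powers differ by at least $c\kappa T/N$. The second right-hand side therefore exceeds the first by at least
\[
\frac{\delta T^2}{N}\bigl(c\,\underline x^2\Pr(\mathcal G)-C\Pr(\mathcal G^c)\bigr)\ge c\,\delta\,\underline x^4\frac{m^2}{N},
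\]
provided $c_3$ is small. Let $nt^*$ be the midpoint of the two right-hand sides. Then $\tau\le t^*-\Delta$ when $\theta=1/9$, and $\tau\ge t^*+\Delta$ when $\theta=-1/9$.

\paragraph{Step 3: Hiding the slope in the drift.} Let $\varsigma=\sigma/10$. Draw $b_1\sim\mathcal N(0,\varsigma^2)$ and independent increments $b_t-b_{t-1}\sim\mathcal N(0,\varsigma^2/T)$. By Kolmogorov's inequality,
\[
\Pr\bigl(\max_t|b_t|>\sigma\bigr)\le2\varsigma^2/\sigma^2=1/50 .
\]
Define the booking process for all $b\in\mathbb R^T$ by truncating \eqref{eq:resp} to $[0,1]$. The truncation has no effect when $b\in[-\sigma,\sigma]^T$.

Fix any exposure design. Let $x_t$ be the available fraction when the $t$th phase-2 customer arrives, and put
\[
\beta_t=b_t+\theta\psi(x_t).
\]
Let $P_\theta$ be the joint law of the record and $(\beta_t)$, where $\beta_t$ is revealed just before that customer arrives. The record through phase 1 has the same law for both values of $\theta$. In phase 2, the conditional law of the platform's choices does not involve $\theta$. Neither does that of each booking, since by \eqref{eq:resp} it is determined by $\beta_t$ and the available set. The only dependence on $\theta$ is through the conditional laws
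\[
\beta_1\sim\mathcal N\bigl(\theta\psi(x_1),\varsigma^2\bigr),\qquad
\beta_t-\beta_{t-1}\sim\mathcal N\bigl(\theta(\psi(x_t)-\psi(x_{t-1})),\varsigma^2/T\bigr).
\]
We have $|x_t-x_{t-1}|\le1/N$ and $\E(x_1-x_0)^2\le2(M+T^2)/N^2$. The chain rule gives
\[
\mathrm{KL}(P_{1/9}\,\|\,P_{-1/9})\le\frac C{\varsigma^2}\Bigl(\E(x_1-x_0)^2+\frac{T^2}{N^2}\Bigr)\le C\Bigl(\frac{c_3}{c_1^2}+c_2^2\Bigr)\le\frac1{200}.
\]
By Pinsker's inequality, the total variation distance is at most $1/20$.

Suppose a test errs with probability at most $e_0$ in each market of Step 1. Its error under each $P_\theta$ is then at most $e_0+1/50$. Hence $2(e_0+1/50)\ge1-1/20$, so $e_0>0.45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:balanced}]
The upper bounds were proved above. Comparing an estimator with $t^*$ gives a test, so Proposition~\ref{prop:hard} implies $R^*(\delta)\ge\Delta/2$ whenever $\lambda\le c_0\log N$. This condition holds for bounded $\lambda$ and large $m$, which gives Corollary~\ref{cor:balanced}. Together with Lemma~\ref{lem:param}, it gives part 1 of the theorem.

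The same bound gives part 2 when $\lambda\le c_0\log N$. Otherwise $m=N\le e^{\lambda/c_0}$, and Lemma~\ref{lem:param} gives $R^*(\delta)\ge ce^{-C\lambda}/n\ge cs\,e^{-(C+1/c_0)\lambda}$.
\end{proof}

\section{Proofs for Section~\ref{sec:vis}}\label{app:vis}

Constants may now depend on $D,\Lambda,\varepsilon$, except that $C_0$ and the constants in the next subsection are absolute.

\subsection{The kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $e_0=1$ and $e_k(y)=\sqrt2\cos(ky)$ for $k\ge1$. The functions $e_{k,l}(y,z)=e_k(y)e_l(z)$ are orthonormal on $\Omega$. Put $d_l=e_l(\sqrt{-1})$. This sequence is increasing, and $d_l/d_{l+r}\le2e^{-r}$.

For each $k$, the map
\[
l\mapsto l^+=l+\lceil3\log(k+l+2)\rceil
\]
is strictly increasing. Write $l^-$ for the preimage of $l$, and omit terms involving $l^-$ if there is none. Define $a_{k,l}$ recursively in $l$ by
\begin{equation}\label{eq:rec}
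a_{k,l}\,d_{l^+}+a_{k,l^-}\,d_{l^-}=d_l .
\end{equation}
If $0\le a_{k,l^-}\le d_{l^-}/d_l$, then $0\le a_{k,l^-}d_{l^-}\le d_l$. By induction,
\begin{equation}\label{eq:abound}
0\le a_{k,l}\le d_l/d_{l^+}\le2e^{-(l^+-l)}\le2(k+l+2)^{-3}.
\end{equation}

Define the symmetric kernel
\[
J(\omega,\omega')=\sum_{k,l\ge0}a_{k,l}\bigl(e_{k,l}(\omega)e_{k,l^+}(\omega')+e_{k,l^+}(\omega)e_{k,l}(\omega')\bigr).
\]
It satisfies $|J|\le16\sum_{r\ge2}(r-1)/r^3<8$. Its operator acts by
\begin{equation}\label{eq:J}
\mathcal Je_{k,l}=a_{k,l}\,e_{k,l^+}+a_{k,l^-}\,e_{k,l^-}.
\end{equation}
So \eqref{eq:rec} says that $(\mathcal Jg)^\star=g^\star$ for every cosine polynomial $g$.

Let $h(z)=1-\cos(2z)/\cosh2$. Then $h^\star=0$ and $0.73\le h\le1.27$. Set
\[
V(\omega,\omega')=\tfrac12h(z)h(z')+\tfrac1{50}\cos y\,\cos y'\,J(\omega,\omega').
\]
The first term lies in $[0.26,0.81]$, and the second has absolute value at most $0.16$. Thus $0\le V\le1$. Finally,
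\[
\cV g=\tfrac12\langle h,g\rangle h+\tfrac1{50}\cos y\cdot\mathcal J(g\cos y).
\]
Since $g\mapsto g^\star$ is multiplicative, this gives \eqref{eq:star}.
\end{proof}

For $\gamma\ge0$, define the submultiplicative norm $\|g\|_\gamma=\sum_{k,l}|g_{kl}|e^{l+\gamma(k+l)}$. For $\gamma'\le1/12$, \eqref{eq:abound} and \eqref{eq:J} give
\[
\|\mathcal Je_{k,l}\|_{\gamma'}\le Ce^{\gamma'(l^+-l)}\|e_{k,l}\|_{\gamma'}\le C(k+l+2)^{1/4}\|e_{k,l}\|_{\gamma'}.
\]
Multiplication by $\cos y$ and the rank-one part of $\cV$ are bounded in these norms. Also $\sup_{r\ge0}(r+2)^{1/4}e^{-xr}\le Cx^{-1/4}$ for $0<x\le1$. Hence
\begin{equation}\label{eq:loss}
\|\cV g\|_{\gamma'}\le C(\gamma-\gamma')^{-1/4}\|g\|_\gamma,\qquad0\le\gamma'<\gamma\le1/12 .
\end{equation}

\subsection{Thinned markets}

Fix $w$ and drop it from the notation. View the acceptable pairs as the edges of a bipartite graph. For a set $E$ of such edges, let $Y_i(E)$ indicate whether $i$ books when only the pairs in $E$ are visible.

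The \emph{cone} $C_i(E)$ is the smallest subset of $E$ with two properties. It contains every edge of $E$ at $i$. If it contains $(v,j)$, and $(v',j)\in E$ with $v'<v$, then it contains every edge of $E$ at $v'$. Cones increase with $E$. By induction on arrival order, $Y_i(E')=Y_i(E)$ whenever $C_i(E)\subseteq E'\subseteq E$.

For $q\in[0,1]$, keep each participant other than $i$ independently with probability $q$, and make all remaining pairs visible. Let $f(q)$ be the probability that $i$ books, averaged over $i$. Then $f$ is a polynomial, and $f(1)=\E K(w)/M$.

\begin{lemma}[Analytic dependence on market size]\label{lem:analytic}
There is $\beta>0$, depending only on $D$ and $\Lambda$, such that $|f(q)|\le2$ for all complex $q$ within distance $2\beta$ of $[0,1]$.
\end{lemma}

\begin{proof}
Condition on $\cF$, and define $\kappa$ by $e^\kappa=1+1/(2D)$. Expanding $e^{\kappa|L_v|}=\sum_{B\subseteq L_v}(2D)^{-|B|}$ and using Assumption~\ref{ass:disp} gives
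\[
\E e^{\kappa|L_v|}\le2,\qquad
\E\bigl[e^{\kappa|L_v|}\mathbf 1\{j\in L_v\}\bigr]\le e^\kappa\frac DN\sum_{b\ge0}\frac{b+1}{2^b}\le\frac{6D}N .
\]

Build the cone of $i$ in the full graph by examining customers $i-1,i-2,\dots,1$. Customer $v$ contributes $|L_v|$ edges if $L_v$ meets the listings found so far. Let $Z'$ and $Z''$ be the edge counts before and after this step; at most $Z'$ listings have been found. For $0\le a\le\kappa$, convexity gives $e^{a|L_v|}-1\le(a/\kappa)e^{\kappa|L_v|}$. Therefore
\[
\E[e^{aZ''}\mid\text{previous steps}]\le e^{aZ'}\Bigl(1+\frac{6DaZ'}{\kappa N}\Bigr)\le\exp\Bigl(a\Bigl(1+\frac{6D}{\kappa N}\Bigr)Z'\Bigr).
\]
There are at most $\Lambda N$ steps. So the final count $Z$ satisfies $\E e^{a_0Z}\le\E e^{\kappa|L_i|}\le2$, where $a_0=\kappa e^{-6D\Lambda/\kappa}$.

Given the lists, the probability that $i$ books in the thinned market is a polynomial in $q$ of degree at most $Z$, bounded by one on $[0,1]$. By Bernstein's inequality, it is bounded by $e^{a_0Z}$ inside the Bernstein ellipse of $[0,1]$ with parameter $e^{a_0}$. Take expectations, and choose $\beta$ so that this ellipse contains the stated neighborhood.
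\end{proof}

Put $\bar k=\lfloor(\log n)/3\rfloor$ and
\[
\Phi_y(\omega)=\sum_{k,l\le\bar k}e_k(y)\,d_l\,e_{k,l}(\omega),\qquad
\widehat f_y=\frac1{\varepsilon M}\sum_{i\text{ in arm }w}\Phi_y(\omega_i)Y_i .
\]

\begin{lemma}[Estimating a continuum of submarkets]\label{lem:sub}
If $\varepsilon$ is small enough in terms of $D$ and $\Lambda$, then for every $y\in[0,\pi]$,
\[
\E\bigl(\widehat f_y-f(\varepsilon q(y))\bigr)^2\le Cn^{-1/36}.
\]
\end{lemma}

\begin{proof}
Condition on customer $i$ being in arm $w$. Let $G$ be the graph of acceptable pairs within that arm, before visibility is drawn. It is independent of the labels. For a connected graph $S$ containing $i$, with $k+1$ vertices, Assumption~\ref{ass:disp} gives
\begin{equation}\label{eq:embed}
\Pr(S\subseteq G)\le\varepsilon^k\prod_{\text{customers }v\in S}\deg(v)!\,(D/N)^{\deg(v)}.
\end{equation}

\paragraph{Step 1: Cycles are rare.} Let $\mathcal T_i$ be the event that the component of $i$ in $G$ is a tree. If it fails, $G$ contains a path from $i$ whose last vertex is joined to an earlier vertex of the path, closing a cycle. With $k$ edges, such a graph has $k$ vertices and degrees at most three, and there are at most $k(\Lambda N)^{k-1}$ of them. By \eqref{eq:embed}, if $4\varepsilon\Lambda D\le1$,
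\[
\Pr(\mathcal T_i^c)\le\sum_kk(\Lambda N)^{k-1}\varepsilon^{k-1}(2D/N)^k\le C/N .
\]

\paragraph{Step 2: Expanding over trees.} For $E\subseteq G$, M\"obius inversion gives
\[
Y_i(E)=\sum_{S\subseteq E}c_i(S),\qquad c_i(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}Y_i(S').
\]
Here $|S|$ counts edges, and $|c_i(S)|\le2^{|S|}$. If $S$ has an edge outside $C_i(S)$, that edge affects no $Y_i(S')$ with $S'\subseteq S$, so $c_i(S)=0$. On $\mathcal T_i$, every nonzero term therefore corresponds to a tree rooted at $i$ in which each customer $v\ne i$ arrives before its grandparent $\hat v$. Call such trees \emph{admissible}.

Let $t_S(\omega)$ be the probability that all edges of a rooted tree $S$ are visible, given that the root has label $\omega$. Since $V$ is symmetric, $t_S=\prod_u\cV t_{S_u}$, where $u$ ranges over the children of the root and $S_u$ is the subtree at $u$. By \eqref{eq:star} and induction,
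\[
t_S^\star(y)=q(y)^{|S|}.
\]
Define the cosine polynomial
\[
F(\omega)=\frac1M\sum_i\E[Y_i\mathbf 1_{\mathcal T_i}\mid\omega_i=\omega]
=\frac1M\sum_i\E\Bigl[\mathbf 1_{\mathcal T_i}\sum_{S\subseteq G}c_i(S)t_S(\omega)\Bigr],
\]
where the $i$th term is conditional on $i$ being in arm $w$.

A tree $S$ has $|S|$ vertices other than the root. On $\mathcal T_i$, the sum $\sum_Sc_i(S)q^{|S|}$ is thus the probability that $i$ books when the other members of the arm are kept with probability $q$ and all remaining pairs are visible. With Step 1, this gives
\begin{equation}\label{eq:Fstar}
|F^\star(y)-f(\varepsilon q(y))|\le C/N .
\end{equation}

\paragraph{Step 3: Bounding the norm of $F$.} Set $\gamma_v=(2-v/M)/24\in[1/24,1/12]$, which decreases in $v$. We claim that for an admissible tree $S$ rooted at $i$,
\begin{equation}\label{eq:tnorm}
\|t_S\|_{\gamma_i}\le C_0^{|S|}\prod_{\text{customers }v\ne i}\Bigl(\frac{\hat v-v}M\Bigr)^{-1/2}.
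\end{equation}
Consider a child listing of $i$. If it is a leaf, its factor $\cV1$ has bounded norm. Otherwise let $v^*$ be the last of its children to arrive, and put $\gamma=(\gamma_i+\gamma_{v^*})/2$. Each of its children $v$ has $\gamma_v-\gamma\ge(i-v)/(48M)$, and $\gamma-\gamma_i=(i-v^*)/(48M)$. Apply \eqref{eq:loss} from $\gamma_v$ to $\gamma$ for each child, multiply the results, and apply \eqref{eq:loss} from $\gamma$ to $\gamma_i$. Each child $v$ is charged the factor $C((i-v)/M)^{-1/4}$ at most twice. This proves \eqref{eq:tnorm} by induction.

We now bound $\sum_S2^{|S|}\Pr(S\subseteq G)\|t_S\|_{1/24}$ over admissible trees, using \eqref{eq:embed} and \eqref{eq:tnorm}. Each edge carries the weight $\chi=2C_0\varepsilon$. Allowing vertices to repeat in different branches only increases the sum. Take $\varepsilon$ so small that
\[
\mu:=D\chi e^{8\chi\Lambda D}\le1/2 .
\]

We show by induction on depth that the subtrees at a nonroot customer have total weight at most $4D/N$, including that customer's factor in \eqref{eq:embed}. Since $\sum_{r=1}^M(r/M)^{-1/2}\le2M$, a listing and its descendants contribute at most
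\[
\chi\prod_{r=1}^M\Bigl(1+\chi\Bigl(\frac rM\Bigr)^{-1/2}\frac{4D}N\Bigr)\le\chi e^{8\chi\Lambda D}=\frac\mu D .
\]
Summing over the number $b$ of child listings of a nonroot customer gives
\[
\sum_{b\ge0}\frac{N^b}{b!}\,(b+1)!\Bigl(\frac DN\Bigr)^{b+1}\Bigl(\frac\mu D\Bigr)^b=\frac DN\sum_{b\ge0}(b+1)\mu^b\le\frac{4D}N,
\]
which completes the induction. At the root, the corresponding sum is $\sum_b\mu^b\le2$. Hence $\|F\|_{1/24}\le2$.

\paragraph{Step 4: Bias and variance.} The inner product $\langle\Phi_y,F\rangle$ is the series for $F^\star(y)$ truncated to $k,l\le\bar k$. By Step 3, it differs from $F^\star(y)$ by at most $2e^{-\bar k/24}\le Cn^{-1/72}$. Also
\[
\|\Phi_y\|_\infty\le C(\bar k+1)e^{\bar k}\le Cn^{1/3}\log n .
\]
By Step 1, $|\E\widehat f_y-\langle\Phi_y,F\rangle|\le C\|\Phi_y\|_\infty/N$. With \eqref{eq:Fstar}, the bias is at most $Cn^{-1/72}$.

Include each participant's arm and label in its primitives, and each customer's visibility coins in that customer's primitives. By (F1), changing one participant changes $\widehat f_y$ by at most $4\|\Phi_y\|_\infty/(\varepsilon M)$. The Efron--Stein inequality gives $\Var\widehat f_y\le C\|\Phi_y\|_\infty^2/n\le Cn^{-1/36}$.
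\end{proof}

\subsection{Extrapolation to the full market}\label{app:extrap}

\begin{proof}[Proof of Theorem~\ref{thm:vis}]
With $\beta$ from Lemma~\ref{lem:analytic}, put
\[
Q(u)=-\beta\log(1-u),\qquad u_*=1-e^{-1/\beta},\qquad\bar u=1-e^{-1-1/\beta}.
\]
Then $Q(u_*)=1$ and $u_*<\bar u$. For $|u|\le\bar u$, the real part of $Q(u)$ lies in $[-\beta\log2,1+\beta]$ and its imaginary part is at most $\beta\pi/2$ in absolute value. So $f\circ Q$ is analytic and bounded by two on this disk.

Define $\tilde u\in(0,u_*)$ by $Q(\tilde u)=\varepsilon/50$. For an integer $\nu\ge1$, take the nodes $u_r=r\tilde u/\nu$ for $r=0,\dots,\nu$, and choose $y_r$ with $\varepsilon q(y_r)=Q(u_r)$. The Lagrange weights
\[
\ell_r=\prod_{r'\ne r}\frac{u_*-u_{r'}}{u_r-u_{r'}}
\qquad\text{satisfy}\qquad
\sum_r|\ell_r|\le\sum_r\frac{(\nu/\tilde u)^\nu}{r!\,(\nu-r)!}\le\Bigl(\frac{2e}{\tilde u}\Bigr)^\nu .
\]
Hermite's remainder formula on the circle $|u|=\bar u$ gives
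\[
\Bigl|f(1)-\sum_r\ell_rf(Q(u_r))\Bigr|\le\frac{2\bar u}{\bar u-u_*}\prod_r\frac{u_*-u_r}{\bar u-u_r}\le C\Bigl(\frac{u_*}{\bar u}\Bigr)^\nu .
\]
By Lemma~\ref{lem:sub} and Minkowski's inequality, $\sum_r\ell_r\widehat f_{y_r}$ estimates $f(1)$ with root mean squared error at most
\[
C(u_*/\bar u)^\nu+C(2e/\tilde u)^\nu n^{-1/72}.
\]
Take $\nu=\max\{1,\lfloor\log n/(144\log(2e/\tilde u))\rfloor\}$. Both terms are then $O(n^{-\alpha})$, where
\[
\alpha=\frac1{144}\min\Bigl\{1,\frac{\log(\bar u/u_*)}{\log(2e/\tilde u)}\Bigr\}>0 .
\]

Finally, set $\Phi=\sum_r\ell_r\Phi_{y_r}$. The estimator \eqref{eq:est} is $M/n$ times the difference between these estimates for $w=1$ and $w=0$, and $\tau$ is $M/n$ times the difference between the two values of $f(1)$. The theorem follows.
\end{proof}

\end{document}
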